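\documentclass[prb,twocolumn,longbibliography]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{How far from classical can the negative flow of probability be?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	The negative flow of probability in a free Gaussian wave packet has a classical origin, as shown by Goussev [arXiv:2004.04017]. We characterize all states whose flow is classical, and bound the excess over the classical limit for all other states. For one time interval, we lower the best proven bound on the excess from $0.192466$ to $0.128432$, which is within $0.00034$ of a value known to be attainable. For $M$ intervals, we prove that the largest excess is $\kappa M^{1/4} + O(1)$, with $\kappa = 0.5507\ldots$ given in closed form, and that it is $\frac{1}{2} \kappa M^{1/4} + O(1)$ for positive-momentum states.
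\end{abstract}

\maketitle

Commenting on a paper by Villanueva \cite{Vil20}, Goussev \cite{Gou20} has explained why probability can flow to the left while a free Gaussian wave packet moves to the right. We work in units with $\hbar = m = 1$ and place the observation point at the origin, so that the quantity of interest is
\begin{equation*}
	\Pi(t) = \int_0^{+\infty} dx \, |\psi(x,t)|^2 \,.
\end{equation*}
The Wigner function of a Gaussian is positive and obeys the classical Liouville equation. Hence there is an ensemble of free classical particles that has the same momentum distribution as the packet and the same $\Pi(t)$ at all times. We call the flow of a state {\it classical} whenever such an ensemble, i.e.~a probability measure on phase space, exists.

For a general state the argument does not apply, and the question becomes quantitative. Choose times $t_1 < t_2 < \dots < t_{2M}$, and let $P_+$ and $P_-$ be the probabilities of positive and negative momentum. A free classical particle leaves the region $x > 0$ at most once, and only if its momentum is negative. Therefore the {\it excess}
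\begin{equation}
	\Delta = \sum_{k=1}^{M} \big[ \Pi(t_{2k-1}) - \Pi(t_{2k}) \big] - P_-
\label{excess}
\end{equation}
is never positive in classical mechanics. We write $\Delta_M$ for the supremum of $\Delta$ over all quantum states and all choices of the $2M$ times, and $c_M$ for the same supremum restricted to states with $P_- = 0$.

The following is known about these numbers. The constant $c_1 \simeq 0.03845$ is the quantum backflow constant of Bracken and Melloy \cite{BM94}. The constant $\Delta_1$ was studied by Paterek and Goussev \cite{PG25}, whose numerical estimate is $0.1281$; the underlying operator appears earlier in Ref.~\cite{TLN23}, and an analog on a ring is treated in Ref.~\cite{KPG26}. The best proven bounds come from the work of Zaw and Scarani \cite{ZS24} on Tsirelson's precession problem \cite{Tsi06}:
\begin{equation}
	0.128092 \le \Delta_1 \le 0.192466 \,.
\label{old_1}
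\end{equation}
Several intervals were considered by Fewster and Kirk-Karakaya \cite{FK25}, who proved that
\begin{equation}
	k_0 M^{1/4} \le c_M \le c_1 M
\label{old_M}
\end{equation}
for large $M$, with $k_0$ of order $10^{-4}$. This leaves the growth exponent anywhere between $1/4$ and $1$.

Here we establish three results. First, the flow of a state is classical if and only if the total variation of $\Pi$ on the whole time axis satisfies
\begin{equation}
	\int_{-\infty}^{+\infty} |d\Pi(t)| \le 1 \,,
\label{criterion}
\end{equation}
or, equivalently, if and only if $\Delta \le 0$ for all $M$ and all times. Second,
\begin{equation}
	\Delta_1 < 0.128432 \,,
\label{new_1}
\end{equation}
which narrows the window \eqref{old_1} by a factor of more than $180$. Third, for every $M \ge 1$,
\begin{equation}
	\kappa \left( M + \tfrac{1}{2} \right)^{1/4} - \frac{1}{2} < \Delta_M \le \kappa M^{1/4} + \frac{1 + \sqrt{2}}{2}
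\label{new_M}
\end{equation}
and
\begin{equation}
	\left| c_M - \frac{\kappa}{2} M^{1/4} \right| < \frac{9}{4} \,,
\label{new_c}
\end{equation}
where
\begin{equation}
	\kappa^2 = \frac{1}{\pi^{3/2}} \sum_{n \text{ odd}} \frac{1}{n^{3/2}} = \frac{\left( 1 - 2^{-3/2} \right) \zeta(3/2)}{\pi^{3/2}} \,,
\label{kappa}
\end{equation}
so that $\kappa = 0.5507\ldots$. Equation~\eqref{new_c} determines both the exponent and the prefactor left open by Eq.~\eqref{old_M}.

Let us begin with criterion~\eqref{criterion}. It is proved in Appendix~\ref{app_criterion} by constructing the classical ensemble from the function $\Pi(t)$. (For a finite number of probing times, complete lists of classical inequalities can be obtained from polytopes \cite{PHNG24}.) Since $\Pi(\pm\infty) = P_\pm$ and $0 \le \Pi \le 1$, the criterion holds whenever $\Pi$ has at most one turning point. This is the case for a Gaussian, whose current has the sign of a linear function of time, and so the result of Ref.~\cite{Gou20} is recovered. Positivity of the Wigner function is, however, not necessary. For instance, an odd wave function has a negative Wigner function at the origin, while $\Pi(t) \equiv 1/2$.

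To study the excess, we express it through an operator. Since $2 \Pi(t) - 1 = \langle \sgn(x + p t) \rangle$, we have $1 + 2 \Delta = \langle B \rangle$, where
\begin{equation}
	B = \sum_{k=1}^{2M} (-1)^{k-1} \sgn(x + p t_k) + \sgn p \,.
\label{B}
\end{equation}
By linearity, it suffices to consider pure states. Let $\varphi(p)$ be the momentum wave function at $t = 0$. We describe its even and odd parts by two functions of the energy $E > 0$:
\begin{equation*}
	a(E) = \frac{\varphi(p) + \varphi(-p)}{\sqrt{2 p}} \,, \quad b(E) = \frac{\varphi(p) - \varphi(-p)}{\sqrt{2 p}} \,,
\end{equation*}
with $p = \sqrt{2E}$. The map $\psi \mapsto (a,b)$ is unitary onto two copies of $L^2(0,\infty)$. We denote the $L^2$ and operator norms by $\| \cdot \|$, the $L^4$ norm by $\| \cdot \|_4$, and the Fourier transform in time by
\begin{equation*}
	\widehat{g}(E) = \frac{1}{\sqrt{2\pi}} \int_{-\infty}^{+\infty} dt \, g(t) e^{i E t} \,.
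\end{equation*}
Up to a constant factor, the wave function at the origin is
\begin{equation}
	u(t) = \frac{1}{\sqrt{2\pi}} \int_0^{+\infty} dE \, E^{-1/4} a(E) e^{-i E t} \,.
\label{u}
\end{equation}
Let $\sigma(t) = -1$ on the $M$ intervals $(t_{2k-1}, t_{2k})$, and $\sigma(t) = 1$ elsewhere. Then (see Appendix~\ref{app_block})
\begin{equation}
	B = \begin{pmatrix} 0 & T^\dagger \\ T & 0 \end{pmatrix} \,, \quad (T a)(E) = E^{1/4} \, \widehat{\sigma u}(E) \,.
\label{block}
\end{equation}
For fixed times, the supremum of $\Delta$ over all states is thus $(\|T\| - 1)/2$.

One choice of times is particularly useful. Let $K = 2M + 1$, and let $s(\theta) = \sgn(x \cos\theta + p \sin\theta)$. For
\begin{equation}
	t_k = -\cot \frac{k \pi}{K} \,,
\label{times}
\end{equation}
the operator \eqref{B} becomes (see Appendix~\ref{app_oscillator})
\begin{equation}
	B = \sum_{j=0}^{K-1} s \left( \frac{\pi}{2} + \frac{2 \pi j}{K} \right) \,.
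\label{B_symmetric}
\end{equation}
This is the operator of the precession protocol with $K$ angles \cite{Tsi06, ZALS22}, whose maximal score is $\mathbf{P}_K = 1/2 + \|B\| / (2K)$. Its matrix elements between the harmonic oscillator states $|n\rangle$ are explicit.

We now turn to a single interval. Time translations and dilations commute with parity and map any pair $t_1 < t_2$ to any other. We may therefore use whichever pair is convenient, and $1 + 2\Delta_1 = \|T\|$. Our starting point is a result of Zaw and Scarani \cite{ZS24}. They showed that, for $K = 3$, the operator $A_3 = (B^2 - 1)/36$ satisfies $\tr A_3^2 = 6 \ln 2 / (18 \pi)^2$, i.e.
\begin{equation}
	\tr \left( B^2 - 1 \right)^2 = \frac{24 \ln 2}{\pi^2} = 1.6855\ldots \,.
\label{trace}
\end{equation}
The upper bound in Eq.~\eqref{old_1} results from assigning this entire sum to the largest eigenvalue of $B^2 - 1$, which is doubly degenerate.

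The new observation is that {\it more than half of the sum comes from a single state annihilated by $B$.} For $t_1 = -1$ and $t_2 = 1$, this is the odd state with
\begin{equation}
	b_0(E) = E^{-1/4} J_0(E) \,, \qquad T^\dagger b_0 = 0 \,,
\label{zero_mode}
\end{equation}
where $J_0$ is the Bessel function (see Appendix~\ref{app_zero}). Each independent zero mode of $B$ contributes $1$ to Eq.~\eqref{trace}, so there is no other. In particular, this state is an exception to the double degeneracy asserted in Ref.~\cite{ZS24}, although the bound given there remains valid. The nonzero eigenvalues of $T^\dagger T$ and $T T^\dagger$ coincide, with multiplicities. Removing the zero mode and halving the rest, we obtain
\begin{equation}
	\tr \left( T^\dagger T - 1 \right)^2 = \frac{12 \ln 2}{\pi^2} - \frac{1}{2} < 0.342767 \,.
\label{trace_even}
\end{equation}

Two expectation values in even states complete the argument. For $K = 3$, we find (see Appendix~\ref{app_oscillator})
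\begin{equation}
	\langle 0 | B^2 | 0 \rangle = 3 - \frac{12}{\pi} \arcsin \frac{\sqrt{3} - 1}{2} = 1.5686\ldots
\label{B00}
\end{equation}
and
\begin{equation}
	\langle 2 | B^2 | 2 \rangle = \langle 0 | B^2 | 0 \rangle - \frac{6}{\pi} \, 3^{1/4} \sin \frac{\pi}{12} = 0.91807\ldots \,.
\label{B22}
\end{equation}
Hence the compact operator $T^\dagger T - 1$ has the positive eigenvalue $\|T\|^2 - 1$, and also an eigenvalue below $-0.0819$. Equation~\eqref{trace_even} then gives
\begin{equation*}
	\left( \|T\|^2 - 1 \right)^2 < 0.342767 - 0.0819^2 < 0.336060 \,.
\end{equation*}
It follows that $\|T\| < 1.256864$, which is Eq.~\eqref{new_1}. In terms of Tsirelson's problem,
\begin{equation*}
	\mathbf{P}_3 < 0.709478 \,.
\end{equation*}
The best previously proven bounds were $0.709364 \le \mathbf{P}_3 \le 0.730822$ \cite{ZS24, Zha26}. Our estimate also proves the bound $\mathbf{P}_3 \le 0.709511$ conjectured in Ref.~\cite{ZS24}.

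Next, we consider an arbitrary number of intervals. For the lower bound, we take the times \eqref{times} and apply $B$ to the Gaussian $|0\rangle$. This yields (see Appendix~\ref{app_oscillator})
\begin{equation}
	\lambda \equiv \big\| B |0\rangle \big\| > 2 \kappa \left( M + \tfrac{1}{2} \right)^{1/4} \,.
\label{lambda}
\end{equation}
The normalized state
\begin{equation}
	\frac{1}{\sqrt{2}} \left( |0\rangle + \frac{1}{\lambda} B |0\rangle \right)
\label{state}
\end{equation}
has $\langle B \rangle = \lambda$, which proves the first inequality in Eq.~\eqref{new_M}.

The upper bound must hold for all states and all times. It rests on two inequalities, both derived in Appendix~\ref{app_upper}. The first is
\begin{equation}
	\| T a \| \le 2 \kappa (2M)^{1/4} \| u \|_4 + \left( 2 + \sqrt{2} \right) \| a \| \,,
\label{master}
\end{equation}
valid for any positions of the $M$ intervals. The second is
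\begin{equation}
	\| u \|_4 \le 2^{-1/4} \| a \| \,.
\label{L4}
\end{equation}
Together they give
\begin{equation}
	\| T \| \le 2 \kappa M^{1/4} + 2 + \sqrt{2} \,,
\label{T_bound}
\end{equation}
which is the second inequality in Eq.~\eqref{new_M}.

The two bounds match because Eq.~\eqref{L4} is an equality for Gaussians. Thus the wave packet of Refs.~\cite{Vil20, Gou20}, whose own flow is classical, is also the even half of the state \eqref{state}, whose excess is maximal up to an additive constant. The odd half is a superposition of the states $|K\rangle, |3K\rangle, |5K\rangle, \ldots$. The slow Gaussian supplies a large amplitude at the origin, the fast odd component supplies a large gradient, and their interference reverses the current repeatedly. Since Eqs.~\eqref{lambda} and \eqref{T_bound} both apply to the operator \eqref{B_symmetric}, they also determine the maximal precession score for large odd $K$:
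\begin{equation*}
	\mathbf{P}_K = \frac{1}{2} + 2^{-1/4} \kappa K^{-3/4} + O \left( K^{-1} \right) \,.
\end{equation*}

Finally, a state with $P_- = 0$ has $a = b = f / \sqrt{2}$ with $\|f\| = 1$, so that
\begin{equation}
	1 + 2 \Delta = \real \langle f, T f \rangle \,.
\label{positive}
\end{equation}
Although $\|T\|$ can be as large as $M^{1/4}$, the norm of $T^2$ is only $O(M^{1/4})$ rather than $O(M^{1/2})$. On the scale of its norm, $T$ therefore behaves like an operator whose square vanishes. For such an operator the supremum of $\real \langle f, T f \rangle$ is $\|T\|/2$, which accounts for the factor $1/2$ in Eq.~\eqref{new_c}. The proof is given in Appendix~\ref{app_positive}.

In summary, the flow of probability through a point is classical exactly when its total variation does not exceed one. The largest excess over the classical limit lies between $0.128092$ and $0.128432$ for one interval. For $M$ intervals it equals $\kappa M^{1/4}$ up to a bounded term, and restricting to positive momenta halves the prefactor. We have not obtained $\Delta_1$ in closed form or optimized the additive constants in Eqs.~\eqref{new_M} and \eqref{new_c}, and our estimates do not improve the known bounds on $c_1$.

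%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Derivation of Eq.~\eqref{criterion}}
\label{app_criterion}

Let $\hat{n} = (x^2 + p^2 - 1)/2$. The operator
\begin{equation}
	s(\theta) = e^{i \theta \hat{n}} \sgn(x) \, e^{-i \theta \hat{n}}
\label{rotation}
\end{equation}
is strongly continuous in $\theta$. Moreover, $\sgn(x + p t) = s(\arctan t)$ and $s(\pm \pi/2) = \pm \sgn p$. Hence, for any pure or mixed state, $\Pi$ is continuous and $\Pi(\pm\infty) = P_\pm$.

Let $V_+$ and $V_-$ be the total increase and the total decrease of $\Pi$. By definition, $V_-$ is the supremum of the sum in Eq.~\eqref{excess} over all $M$ and all times. Since $V_+ = V_- + P_+ - P_-$ and $P_+ + P_- = 1$, the total variation is
\begin{equation*}
	V_+ + V_- = 1 + 2 (V_- - P_-) \,,
\end{equation*}
where both sides may be infinite. Thus Eq.~\eqref{criterion} is equivalent to $V_- \le P_-$, i.e.~to $\Delta \le 0$ for all $M$ and all times. As explained above Eq.~\eqref{excess}, this is necessary for a classical flow.

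Conversely, suppose that $V_- \le P_-$. Write $d\Pi = \nu_+ - \nu_-$, where $\nu_\pm$ are nonnegative measures on the time axis with masses $V_\pm$. They have no atoms because $\Pi$ is continuous. Let $\nu$ be any atomless nonnegative measure of mass $P_- - V_-$. The measures $\mu_\pm = \nu_\pm + \nu$ then have masses $P_\pm$.

We build the ensemble as follows. Draw $p$ from the quantum momentum distribution. Draw a crossing time $t_*$ from $\mu_+ / P_+$ if $p > 0$, and from $\mu_- / P_-$ if $p < 0$. Give the particle the trajectory $x(t) = p (t - t_*)$. The probability that $x(t) > 0$ is
\begin{align*}
	&\mu_+ \big( (-\infty, t) \big) + \mu_- \big( (t, +\infty) \big) \\
	&\qquad = P_- + (\nu_+ - \nu_-) \big( (-\infty, t) \big) = \Pi(t) \,,
\end{align*}
as required.

\section{Derivation of Eq.~\eqref{block}}
\label{app_block}

Let $a$ and $b$ be smooth and compactly supported in $(0,\infty)$. Such states are dense. Define $v(t)$ by $\widehat{v} = E^{1/4} b$ for $E > 0$ and $\widehat{v} = 0$ for $E < 0$. Changing the integration variable from $p$ to $E$ in
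\begin{equation*}
	\psi(x,t) = \frac{1}{\sqrt{2\pi}} \int_{-\infty}^{+\infty} dp \, \varphi(p) e^{i p x - i p^2 t / 2} \,,
\end{equation*}
we find $\psi(0,t) = 2^{1/4} u$ and $-i \partial_x \psi(0,t) = 2^{3/4} v$. The continuity equation gives
\begin{equation*}
	\frac{d\Pi}{dt} = 2 \real (v^* u) \,.
\end{equation*}
The integral of $d\Pi/dt$ over all times is $P_+ - P_- = 1 - 2 P_-$. Therefore, by Eq.~\eqref{excess} and Parseval's identity,
\begin{equation*}
	1 + 2\Delta = \int_{-\infty}^{+\infty} dt \, \sigma \frac{d\Pi}{dt} = 2 \real \int_0^{+\infty} dE \, b^* E^{1/4} \, \widehat{\sigma u} \,.
\end{equation*}
This says that $\langle B \rangle = 2 \real \langle b, T a \rangle$. Since $\|B\| \le 2M + 1$, the operator $T$ extends boundedly to $L^2(0,\infty)$, and Eq.~\eqref{block} follows. We also note that $\sgn p$ maps $(a,b)$ to $(b,a)$.

\section{Derivation of Eqs.~\eqref{B_symmetric}, \eqref{B00}, \eqref{B22}, \eqref{lambda}}
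\label{app_oscillator}

Let $\theta_k = -\pi/2 + k \pi / K$ for $k = 1, \ldots, K$. For the times \eqref{times} we have $t_k = \tan \theta_k$, and also $s(\theta_K) = \sgn p$. Since $s(\theta + \pi) = -s(\theta)$, the $k$th term of Eq.~\eqref{B} is
\begin{equation*}
	(-1)^{k-1} s(\theta_k) = s \left( \frac{\pi}{2} + \frac{2 \pi k (M+1)}{K} \right) \,.
\end{equation*}
As $M + 1$ and $K$ are coprime, $k(M+1)$ runs over all residues modulo $K$. This proves Eq.~\eqref{B_symmetric}.

The next two steps are standard in the precession problem \cite{Tsi06, ZALS22}. By Eq.~\eqref{rotation}, $|\langle n | B | n' \rangle|$ equals $K |\langle n | \sgn x | n' \rangle|$ if $K$ divides $n - n'$, and vanishes otherwise. Let $h_n$ be the normalized Hermite functions. Integrating the derivative of their Wronskian over $x > 0$ gives, for odd $n$ and even $n'$,
\begin{equation*}
	\langle n | \sgn x | n' \rangle = \frac{h_n'(0) \, h_{n'}(0)}{n - n'} \,.
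\end{equation*}
With $\beta_l = 4^{-l} \binom{2l}{l}$, we have $h_{2l}(0)^2 = \beta_l / \sqrt{\pi}$ and $h_{2l+1}'(0)^2 = 2 (2l+1) \beta_l / \sqrt{\pi}$. Hence
\begin{align*}
	|\langle 2l+1 | \sgn x | 0 \rangle|^2 &= \frac{2 \beta_l}{\pi (2l+1)} \,, \\
	|\langle 2l+1 | \sgn x | 2 \rangle|^2 &= \frac{(2l+1) \beta_l}{\pi (2l-1)^2} \,.
\end{align*}

In $\lambda^2 = \sum_n |\langle n | B | 0 \rangle|^2$, only $n = 2l + 1 = r K$ with odd $r$ contribute. Wallis's inequality, $\beta_l > [\pi (l + 1/2)]^{-1/2}$, gives
\begin{equation*}
	\lambda^2 > K^2 \sum_{r \text{ odd}} \left( \frac{2}{\pi r K} \right)^{3/2} = 4 \kappa^2 \sqrt{\frac{K}{2}} \,,
\end{equation*}
which is Eq.~\eqref{lambda}.

For $K = 3$, introduce the generating functions
\begin{equation*}
	G_{n'}(z) = \sum_n |\langle n | \sgn x | n' \rangle|^2 z^{n - n'} \,,
\end{equation*}
which satisfy $G_{n'}(1) = 1$. Selecting the terms with $n - n'$ divisible by $3$, we get
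\begin{equation}
	\langle n' | B^2 | n' \rangle = 3 + 6 \real G_{n'}(\omega) \,, \quad \omega = e^{2 \pi i / 3} \,.
\label{filter}
\end{equation}
For $0 < |z| \le 1$, the binomial series and term-by-term integration give
\begin{align*}
	\sum_{l \ge 0} \frac{\beta_l z^{2l+1}}{2l+1} &= \arcsin z \,, \\
	\sum_{l \ge 0} \frac{\beta_l z^{2l-1}}{2l-1} &= -\frac{\sqrt{1 - z^2}}{z} \,, \\
	\sum_{l \ge 0} \frac{\beta_l z^{2l-1}}{(2l-1)^2} &= \frac{\sqrt{1 - z^2}}{z} + \arcsin z \,.
\end{align*}
Consequently,
\begin{equation*}
	G_0(z) = \frac{2}{\pi} \arcsin z \,, \quad G_2(z) = G_0(z) + \frac{\sqrt{1 - z^2}}{\pi z} \,.
\end{equation*}
Finally,
\begin{equation*}
	\real \arcsin \omega = \arcsin \frac{|\omega + 1| - |\omega - 1|}{2} = \arcsin \frac{1 - \sqrt{3}}{2} \,,
\end{equation*}
and $\sqrt{1 - \omega^2} / \omega = 3^{1/4} e^{-7 \pi i / 12}$. Substitution into Eq.~\eqref{filter} yields Eqs.~\eqref{B00} and \eqref{B22}.

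\section{Derivation of Eq.~\eqref{zero_mode}}
\label{app_zero}

The function $b_0$ is square integrable, because $|b_0|^2$ is $O(E^{-1/2})$ at zero and $O(E^{-3/2})$ at infinity. It is enough to show that $\langle b_0, T a \rangle = 0$ for smooth $a$ with compact support in $(0,\infty)$. For such $a$, the function $u$ decays rapidly, and $\widehat{\sigma u}$ is bounded and $O(1/|E|)$.

For $\epsilon > 0$, the Laplace transform of $J_0$ gives
\begin{equation*}
	\int_0^{+\infty} dE \, J_0(E) e^{\pm i E t - \epsilon E} = Y(t \pm i \epsilon) \,,
\end{equation*}
where $Y(z) = (1 - z^2)^{-1/2}$ on the principal branch. The boundary values $Y(t \pm i0)$ are equal for $|t| < 1$ and opposite for $|t| > 1$. In other words,
\begin{equation*}
	\sigma(t) Y(t + i0) = -Y(t - i0) \,.
\end{equation*}
Since $|Y(t \pm i \epsilon)| \le |1 - t^2|^{-1/2}$, dominated convergence justifies the following steps:
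\begin{align*}
	\langle b_0, T a \rangle
	&= \int_0^{+\infty} dE \, J_0(E) \, \widehat{\sigma u}(E) \\
	&= \frac{1}{\sqrt{2\pi}} \int_{-\infty}^{+\infty} dt \, u(t) \sigma(t) Y(t + i0) \\
	&= -\frac{1}{\sqrt{2\pi}} \int_{-\infty}^{+\infty} dt \, u(t) Y(t - i0) \\
	&= -\lim_{\epsilon \to 0^+} \int_0^{+\infty} dE \, J_0(E) e^{-\epsilon E} \, \widehat{u}(-E) \,.
\end{align*}
The last integral vanishes, because $u$ contains only positive energies.

\section{Derivation of Eqs.~\eqref{master} and \eqref{L4}}
\label{app_upper}

We take $a$ smooth and compactly supported in $(0,\infty)$. Both inequalities then extend to all $a$ by continuity.

We first derive Eq.~\eqref{L4}, using the convolution method familiar from sharp Strichartz inequalities \cite{Fos07}. For $E > 0$,
\begin{equation*}
	\widehat{u^2}(E) = \frac{1}{\sqrt{2\pi}} \int_0^E dE' \, \frac{a(E') \, a(E - E')}{[E' (E - E')]^{1/4}} \,.
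\end{equation*}
Since $\int_0^E dE' \, [E' (E - E')]^{-1/2} = \pi$, the Cauchy--Schwarz inequality gives
\begin{equation*}
	\big| \widehat{u^2}(E) \big|^2 \le \frac{1}{2} \int_0^E dE' \, |a(E')|^2 |a(E - E')|^2 \,.
\end{equation*}
Integration over $E$ yields $\|u\|_4^4 \le \|a\|^4 / 2$. Equality holds for the Gaussian, $a \propto E^{-1/4} e^{-E}$.

Now we derive Eq.~\eqref{master}. Define
\begin{align*}
	Q(g) &= \int_{-\infty}^{+\infty} dE \, |E|^{1/2} |\widehat{g}|^2 \,, \\
	S(g) &= \int_{-\infty}^{+\infty} dE \, \sgn(E) |E|^{1/2} |\widehat{g}|^2 \,.
\end{align*}
Then $Q(u) = S(u) = \|a\|^2$ and
\begin{equation}
	2 \| T a \|^2 = Q(\sigma u) + S(\sigma u) \,.
\label{QS}
\end{equation}
Both terms are finite, since $\widehat{\sigma u} = O(1/|E|)$. We estimate them in three steps.

{\it Eliminating $S$.} The integrals of $r^{-3/2} (1 - \cos r)$ and of $r^{-3/2} \sin r$ over $r > 0$ both equal $\sqrt{2\pi}$. Writing $g_r(t) = g(t + r)$ and using Parseval's identity, we obtain
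\begin{align*}
	Q(g) &= \frac{1}{2 \sqrt{2\pi}} \int_0^{+\infty} \frac{dr}{r^{3/2}} \int_{-\infty}^{+\infty} dt \, |g_r - g|^2 \,, \\
	S(g) &= \frac{1}{\sqrt{2\pi}} \int_0^{+\infty} \frac{dr}{r^{3/2}} \int_{-\infty}^{+\infty} dt \, \imag (g_r^* g) \,.
\end{align*}
For $g = \sigma u$, we have the pointwise bound
\begin{equation*}
	\big| \imag (g_r^* g) - \imag (u_r^* u) \big| \le |g_r - g| \, |u_r - u| \,.
\end{equation*}
Indeed, the left-hand side vanishes where $\sigma_r = \sigma$. Where $\sigma_r = -\sigma$, it equals $|\imag [(u_r + u)^* (u - u_r)]|$, and $|u_r + u| = |g_r - g|$. By the Cauchy--Schwarz inequality,
\begin{equation*}
	S(\sigma u) \le \|a\|^2 + 2 \|a\| \sqrt{Q(\sigma u)} \,.
\end{equation*}
Equation~\eqref{QS} therefore implies
\begin{equation}
	\sqrt{2} \, \| T a \| \le \sqrt{Q(\sigma u)} + \|a\| \,.
\label{step1}
\end{equation}

{\it Separating the intervals.} The times $t_k$ divide the axis into $2M - 1$ bounded intervals and two half-lines. Call these pieces $I$. Let $H = -d^2/dt^2$, so that $Q$ is the quadratic form of $H^{1/4}$. Let $H_D$ and $H_N$ be the same operator with Dirichlet and Neumann conditions, respectively, at all the $t_k$. As quadratic forms, $H_N \le H \le H_D$. By the L\"owner--Heinz inequality \cite{Hei51}, this order is preserved on taking the power $1/4$ (see Ref.~\cite{MN14} for such comparisons of fractional Laplacians). Thus
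\begin{equation}
	\sum_I N_I(g) \le Q(g) \le \sum_I D_I(g) \,,
\label{bracketing}
\end{equation}
where $D_I$ and $N_I$ are the forms of $H_D^{1/4}$ and $H_N^{1/4}$ on $I$.

If $I$ has finite length $\ell_I$, then
\begin{equation*}
	D_I(g) = \sum_{n \ge 1} \sqrt{\frac{n \pi}{\ell_I}} \, |g_n^{\text{s}}|^2 \,, \quad N_I(g) = \sum_{l \ge 1} \sqrt{\frac{l \pi}{\ell_I}} \, |g_l^{\text{c}}|^2 \,,
\end{equation*}
where $g_n^{\text{s}}$ and $g_l^{\text{c}}$ are the coefficients of $g$ in the orthonormal sine and cosine bases. On a half-line, the sums become integrals over the sine and cosine transforms. The constant function has $|g_n^{\text{s}}|^2 = 8 \ell_I / (n \pi)^2$ for odd $n$, and $g_n^{\text{s}} = 0$ for even $n$. By Eq.~\eqref{kappa},
\begin{equation}
	D_I(1) = 8 \kappa^2 \sqrt{\ell_I} \,.
\label{constant}
\end{equation}

We also need the bound
\begin{equation}
	D_I(w) \le \left( 1 + 2\sqrt{2} \right)^2 N_I(w) \,,
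\label{DN}
\end{equation}
where either $I$ is bounded and $w$ has zero mean, or $I$ is a half-line. In the bounded case, $w_n^{\text{s}} = \sum_{l \ge 1} U_{nl} w_l^{\text{c}}$. The matrix $U$ is an isometry, with entries
\begin{equation*}
	U_{nl} = \frac{4}{\pi} \frac{n}{n^2 - l^2}
\end{equation*}
for odd $n + l$, and zero otherwise. Put $y = (n/l)^{1/4}$ and $R_{nl} = (y - 1) U_{nl}$. Then $n^{1/4} w_n^{\text{s}} = \sum_l (U + R)_{nl} \, l^{1/4} w_l^{\text{c}}$, so it suffices to show that $\|R\| \le 2\sqrt{2}$. For odd $n + l$,
\begin{equation*}
	0 < R_{nl} = \frac{4}{\pi (n + l)} \, \frac{y^4}{1 + y + y^2 + y^3} \le \frac{4 y}{\pi (n + l)} \,.
\end{equation*}
The sum of a positive convex function over the positive integers of one parity is at most half of its integral over $(0,\infty)$. Hence
\begin{align*}
	\sum_l \frac{R_{nl}}{\sqrt{l}} &\le \frac{2 n^{1/4}}{\pi} \int_0^{+\infty} \frac{dl \, l^{-3/4}}{n + l} = \frac{2\sqrt{2}}{\sqrt{n}} \,, \\
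	\sum_n \frac{R_{nl}}{\sqrt{n}} &\le \frac{2}{\pi l^{1/4}} \int_0^{+\infty} \frac{dn \, n^{-1/4}}{n + l} = \frac{2\sqrt{2}}{\sqrt{l}} \,.
\end{align*}
The Schur test gives $\|R\| \le 2\sqrt{2}$. On a half-line, $n$ and $l$ are continuous variables, and $U$ is the unitary operator with principal-value kernel $(2/\pi) \, n / (n^2 - l^2)$. The Schur test then leads directly to the same two integrals. This proves Eq.~\eqref{DN}.

{\it Summing over the intervals.} Let $\overline{u}_I$ be the mean of $u$ on a bounded piece $I$, and set $\overline{u}_I = 0$ on the half-lines. Since $\sigma$ is constant on each piece, $D_I(\sigma u) = D_I(u)$. Equation~\eqref{bracketing} and the triangle inequality give
\begin{equation*}
	\sqrt{Q(\sigma u)} \le \Big[ \sum_I D_I(\overline{u}_I) \Big]^{1/2} + \Big[ \sum_I D_I(u - \overline{u}_I) \Big]^{1/2} \,.
\end{equation*}
We have $N_I(u - \overline{u}_I) = N_I(u)$. By Eqs.~\eqref{DN} and \eqref{bracketing}, the second term is therefore at most $(1 + 2\sqrt{2}) \|a\|$. For the first term, we use Eq.~\eqref{constant}, the Cauchy--Schwarz inequality, and $\ell_I |\overline{u}_I|^4 \le \int_I dt \, |u|^4$:
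\begin{equation*}
	8 \kappa^2 \sum_{I \text{ bounded}} \sqrt{\ell_I} \, |\overline{u}_I|^2 \le 8 \kappa^2 \sqrt{2M} \, \|u\|_4^2 \,.
\end{equation*}
Thus
\begin{equation*}
	\sqrt{Q(\sigma u)} \le 2 \sqrt{2} \, \kappa (2M)^{1/4} \|u\|_4 + \left( 1 + 2\sqrt{2} \right) \|a\| \,.
\end{equation*}
Inserting this into Eq.~\eqref{step1}, we arrive at Eq.~\eqref{master}.

\section{Derivation of Eq.~\eqref{new_c}}
\label{app_positive}

Let $\Lambda = 2 \kappa M^{1/4}$ and $C = 2 + \sqrt{2}$, so that Eq.~\eqref{T_bound} reads $\|T\| \le \Lambda + C$. We use the theorem of Hollenbeck and Verbitsky \cite{HV00} that the projection onto one half of the frequency axis has norm $1 / \sin(\pi/q)$ on complex $L^q(\mathbb{R})$, for $1 < q < \infty$. For $q = 4$ the norm is $\sqrt{2}$.

By Eq.~\eqref{block}, the function that Eq.~\eqref{u} associates with $T a$ is the positive-energy part of $\sigma u$. Its $L^4$ norm is therefore at most $\sqrt{2} \, \|u\|_4$. Applying Eq.~\eqref{master} to $T a$, and then using Eq.~\eqref{L4}, we find
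\begin{equation}
	\| T^2 a \| \le \sqrt{2} \, \Lambda \|a\| + C \| T a \| \,.
\label{T2}
\end{equation}
In particular, $\|T^2\| \le (2 + 2\sqrt{2}) (\Lambda + C)$.

For the upper bound, we use an argument of the kind found in numerical radius inequalities \cite{Kit03}. Let $Z$ be the row operator $(T^\dagger, T)$. Then $Z Z^\dagger = T^\dagger T + T T^\dagger$, whereas
\begin{equation*}
	Z^\dagger Z = \begin{pmatrix} T T^\dagger & T^2 \\ (T^\dagger)^2 & T^\dagger T \end{pmatrix} \,.
\end{equation*}
These two operators have the same norm, which is at most $\|T\|^2 + \|T^2\|$. Expanding $(T + T^\dagger)^2$, we obtain
\begin{align*}
	\| T + T^\dagger \|^2 &\le \|T\|^2 + 3 \|T^2\| \\
	&\le \left( \Lambda + C + 3 + 3\sqrt{2} \right)^2 \,.
\end{align*}
By Eq.~\eqref{positive}, $\Delta \le \|T + T^\dagger\| / 4 - 1/2$ for any times, and so
\begin{equation*}
	c_M \le \frac{\kappa}{2} M^{1/4} + \frac{3}{4} + \sqrt{2} \,.
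\end{equation*}

For the lower bound, we take the times \eqref{times}. Let $(a, 0)$ represent the Gaussian $|0\rangle$, and put $b = T a / \lambda$. Then $\|a\| = \|b\| = 1$, and $\lambda > \Lambda$ by Eq.~\eqref{lambda}. The rotation $e^{2 \pi i \hat{n} / K}$ commutes with $B$, leaves $|0\rangle$ unchanged, and cyclically permutes the terms of Eq.~\eqref{B_symmetric}. One of these terms is $\sgn p$, so
\begin{equation*}
	\lambda^2 = \langle 0 | B^2 | 0 \rangle = K \langle 0 | \sgn(p) B | 0 \rangle = K \lambda \langle a, b \rangle \,.
\end{equation*}
Hence $\langle a, b \rangle > 0$. The function $f = a + b$ thus satisfies $\|f\|^2 > 2$ and $\langle f, b \rangle = \|f\|^2 / 2$. Furthermore, $T f = \lambda b + T^2 a / \lambda$, and Eq.~\eqref{T2} gives $\|T^2 a\| \le (2 + 2\sqrt{2}) \lambda$. Therefore
\begin{equation*}
	\frac{\real \langle f, T f \rangle}{\|f\|^2} \ge \frac{\lambda}{2} - \frac{2 + 2\sqrt{2}}{\|f\|} > \frac{\Lambda}{2} - 2 - \sqrt{2} \,.
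\end{equation*}
Using Eq.~\eqref{positive} with $f / \|f\|$, we conclude that
\begin{equation*}
	c_M > \frac{\kappa}{2} M^{1/4} - \frac{3 + \sqrt{2}}{2} \,.
\end{equation*}
Both additive constants are smaller than $9/4$, which proves Eq.~\eqref{new_c}.

\end{document}
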